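\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]

\newcommand{\MWIS}{\textsc{MWIS}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\weight}{\mathsf{w}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\title{A simpler algorithm for Max Weight Independent Set\\
in graphs with no long claws nor large induced bicliques}
\author{Claude}
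\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky and Rz\k{a}\.{z}ewski [arXiv 2026] proved that \textsc{Max Weight Independent Set} is polynomial-time solvable in graphs that exclude, as induced subgraphs, a fixed biclique and a fixed forest of paths and subdivided claws.
We give a simpler proof of this theorem.
Two Ramsey-type results of Hajebi and Spirkl, on which the original proof rests, are replaced by a one-page argument using linear programming duality.
The recursion on overlapping subgraphs is replaced by one on disjoint sets, which makes at most one call per vertex.
\end{abstract}

\tableofcontents

\section{Introduction}

In \textsc{Max Weight Independent Set} (\MWIS) we receive a graph with nonnegative weights on its vertices, and we look for a heaviest set of pairwise nonadjacent vertices.
The problem is \NP-hard, and a long line of work asks which forbidden induced subgraphs make it tractable.

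A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$, and \emph{$(F_1,F_2)$-free} if it is both $F_1$-free and $F_2$-free.
A \emph{subdivided claw} is a tree with exactly three leaves.
It consists of three paths, called \emph{legs}, that start at a common \emph{center}.
We write $S_{t,t,t}$ for the subdivided claw whose legs have $t$ edges each, and $dS_{t,t,t}$ for the disjoint union of $d$ copies of it.
Let $\cF$ be the class of forests whose components are paths and subdivided claws.

Alekseev~\cite{Alekseev} observed that \MWIS stays \NP-hard in $F$-free graphs whenever $F\notin\cF$.
For $F\in\cF$, Gartland et al.~\cite{GLMPPR} gave a quasipolynomial-time algorithm, but polynomial time has been achieved only for special $F$, such as the six-vertex path~\cite{GKPP} and the fork~\cite{LM}.
More is known if a second restriction is imposed.
Polynomial-time algorithms for every $F\in\cF$ were found by Abrishami et al., first for graphs of bounded degree~\cite{ACDR} and then for graphs with no $K_{s,s}$ subgraph~\cite{ACDPR}.
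Recently, Chudnovsky and Rz\k{a}\.{z}ewski showed that it is enough to forbid \emph{induced} copies of $K_{s,s}$.

\begin{theorem}[Chudnovsky and Rz\k{a}\.{z}ewski~\cite{CR}]\label{thm:main}
Fix $s\geq1$ and $F\in\cF$.
A maximum-weight independent set of a given $(F,K_{s,s})$-free graph $G$ with weights $\weight:V(G)\to\mathbb{R}_{\geq0}$ can be found in polynomial time.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.
As in~\cite{CR}, we start from a theorem of Bourneuf, Masa\v{r}\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP}: after deleting the neighborhoods of a few vertices, an $S_{t,t,t}$-free graph has a balanced extended strip decomposition.
That theorem does not involve bicliques, and two difficulties remain once it is granted.
The deleted neighborhoods have to be traded for a set of bounded independence number, and the recursion has to be kept polynomial.
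We simplify both steps.

For the first step, the proof in~\cite{CR} uses two Ramsey-type results of Hajebi and Spirkl~\cite[Theorem~3.1 and Lemma~6.2]{HS} about systems of small sets, and then derives algorithmic versions of them.
We use neither.
Instead, we prove directly that every large independent set contains two vertices with a separator of bounded independence number.
For each pair of its vertices we solve one linear program.
If some program has a small optimum, then rounding gives the separator.
Otherwise, the dual solutions are distributions on short paths, and the K\H{o}v\'ari--S\'os--Tur\'an theorem shows that paths sampled from them form an induced $dS_{t,t,t}$.
A greedy procedure and a single call to~\cite{BMNP} then finish this step.
The argument works for every $d$, so disconnected $F$ needs no separate treatment.

For the second step, the algorithm in~\cite{CR} computes the optimum in every \emph{particle} of the decomposition.
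Particles overlap, so it has to bound the overlap, and to alternate between two kinds of balancing to keep the depth logarithmic.
We observe that these optima are not needed: in each particle it suffices to do as well as one fixed global optimum does there.
Such partial solutions can be cut out of solutions for pairwise disjoint sets.
Hence the recursion makes at most $|V(G)|$ calls, and its depth is irrelevant.

Several ingredients come from earlier work.
From~\cite{CR} we keep the truncated paths, the rounding of a linear program (see also Dallard et al.~\cite{DFGKM}), the deletion of small interfaces, and the exchange argument that bounds boundaries.
Sampling paths from the dual of a separator program appears in the work of Korchemna et al.~\cite{KLSSX} and of Chudnovsky, E~S, and Lokshtanov~\cite{CESL}.
Tables indexed by boundary states were used for this problem in~\cite{ACDPR}, and the recursion that balances only the boundary goes back to Robertson and Seymour~\cite{RS}.
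The reduction to matching is due to Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT}, and we include its proof.
Apart from~\cite{BMNP}, the only results we use without proof are the K\H{o}v\'ari--S\'os--Tur\'an theorem and the standard facts on linear programming~\cite{Schrijver} and maximum-weight matching~\cite{Edmonds}.

\section{Preliminaries}

\paragraph{Weights.}
We write $\weight(X)=\sum_{v\in X}\weight(v)$.
As in~\cite{CR}, we count each arithmetic operation or comparison on weights as one step.

\paragraph{Graph theory.}
For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices of $V(G)\setminus X$ that have a neighbor in $X$, and $N_G[X]=X\cup N_G(X)$.
We drop the subscript when the graph is $G$.
Two sets \emph{touch} if they intersect or some edge joins them, and otherwise they are \emph{anticomplete}.
Two disjoint sets are \emph{complete} to each other if all edges between them are present.
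Components are identified with their vertex sets.
A \emph{$u$--$v$-separator} is a set $Y\subseteq V(G)\setminus\{u,v\}$ such that $u$ and $v$ lie in different components of $G-Y$.

By $\alpha(X)$ we denote the largest size of an independent subset of $X$.
We have $\alpha(X\cup Y)\leq\alpha(X)+\alpha(Y)$.
If $\alpha(X)$ is bounded by a constant, then all independent subsets of $X$ can be listed in polynomial time.

\begin{theorem}[K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}]\label{thm:kst}
Let $m\geq s\geq1$.
A bipartite graph with at most $m$ vertices on each side and with no $K_{s,s}$ subgraph has at most $(s-1)^{1/s}m^{2-1/s}+(s-1)m$ edges.
\end{theorem}

\paragraph{Extended strip decompositions.}
An \emph{extended strip decomposition} $(H,\eta)$ of $G$ consists of a simple graph $H$, called the \emph{host}, and a partition of $V(G)$ into possibly empty \emph{atoms} $\eta(x)$, $\eta(xy)$, and $\eta(xyz)$, indexed by the vertices, edges, and triangles of $H$.
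Each edge atom $\eta(xy)$ comes with two subsets $\eta(xy,x)$ and $\eta(xy,y)$, its \emph{interfaces at $x$} and \emph{at $y$}, which may intersect.
We require that the interfaces at any one vertex $x$ are pairwise complete, and that every edge of $G$ between different atoms joins
\begin{itemize}[itemsep=0pt]
\item two interfaces at the same vertex $x$, or
\item $\eta(x)$ and an interface at $x$, or
\item $\eta(xyz)$ and $\eta(xy,x)\cap\eta(xy,y)$, for a triangle $xyz$ and one of its edges $xy$.
\end{itemize}
In particular, vertex and triangle atoms are pairwise anticomplete, and an independent set meets at most one interface at each $x$.

The \emph{particles} of $(H,\eta)$ are the vertex atoms, the triangle atoms, and the following four sets for every $xy\in E(H)$:
\begin{align*}
A_{xy}^{\perp}&=\eta(xy)\setminus(\eta(xy,x)\cup\eta(xy,y)), &
A_{xy}^{x}&=\eta(x)\cup(\eta(xy)\setminus\eta(xy,y)),\\
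A_{xy}^{xy}&=\eta(x)\cup\eta(y)\cup\eta(xy)\cup\textstyle\bigcup_{z}\eta(xyz), &
A_{xy}^{y}&=\eta(y)\cup(\eta(xy)\setminus\eta(xy,x)),
\end{align*}
where $z$ ranges over the common neighbors of $x$ and $y$ in $H$.
Particles with different indices are treated as different, even if they are equal as sets.
Intersecting all atoms and interfaces with a set $X$ gives the \emph{restriction} of $(H,\eta)$ to $X$.
It is an extended strip decomposition of $G[X]$, and its particles are the old ones intersected with $X$.

The next theorem is derived in~\cite{BMNP} from the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS}.
We state it only for weights in $\{0,1\}$.

\begin{theorem}[{Bourneuf et al.~\cite[Theorem~3]{BMNP}}]\label{thm:BMNP}
Given an $S_{t,t,t}$-free graph $G$ and a set $U\subseteq V(G)$, one can compute in polynomial time a set $S$ of at most $3t+11$ vertices and an extended strip decomposition of $G-N[S]$ in which each particle contains at most $|U|/2$ vertices of $U$.
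\end{theorem}

Partial solutions in particles are combined as follows.
Note that they are not required to be optimal.

\begin{lemma}[{Chudnovsky et al.~\cite[Section~3]{CPPT}}]\label{lem:matching}
Suppose we are given a weighted graph, its extended strip decomposition $(H,\eta)$, and an independent set $I_A\subseteq A$ for every particle $A$.
In time polynomial in the size of the input we can find an independent set $I'\subseteq\bigcup_A I_A$ with the following property.
If $I$ is independent and $\weight(I\cap A)\leq\weight(I_A)$ for all particles $A$, then $\weight(I)\leq\weight(I')$.
\end{lemma}
\begin{proof}
Obtain $H'$ from $H$ by adding, for each edge $e=xy$, a new vertex $\hat e$ adjacent to $x$ and $y$.
Call the particles $\eta(x)$, $\eta(xyz)$, and $A^\perp_{xy}$ \emph{basic}.
The edge $x\hat e$ of $H'$ \emph{represents} $A^x_{xy}$ and \emph{absorbs} $\eta(x)$ and $A^\perp_{xy}$.
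The edge $xy$ represents $A^{xy}_{xy}$ and absorbs $\eta(x)$, $\eta(y)$, $A^\perp_{xy}$, and all $\eta(xyz)$.
Two edges that absorb the same basic particle share an end.
For a matching $M$ in $H'$, let $\cA(M)$ consist of the particles represented by edges of $M$ and the basic particles absorbed by no edge of $M$.

The members of $\cA(M)$ are pairwise anticomplete.
Indeed, every atom meets at most one of them.
If a member meets $\eta(xy,x)$, then it is represented by $xy$ or $x\hat e$, so it contains $\eta(x)$, and no member meets another interface at $x$.
If a member meets $\eta(xy,x)\cap\eta(xy,y)$, then it is represented by $xy$, so it contains all $\eta(xyz)$.

Give the edge representing $A$ the weight $\weight(I_A)-\sum_B\weight(I_B)$, where $B$ ranges over the particles it absorbs.
Then $\sum_{A\in\cA(M)}\weight(I_A)$ is the weight of $M$ plus a term independent of $M$.
We find a maximum-weight matching $M^*$ and return $I'=\bigcup_{A\in\cA(M^*)}I_A$.

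Let $I$ be as in the statement.
For each edge $e=xy$ of $H$, put $xy$ into $M$ if $I$ meets both interfaces of $e$, and put $x\hat e$ into $M$ if $I$ meets only the one at $x$.
As $I$ meets at most one interface at each vertex of $H$, the set $M$ is a matching.
Moreover, $\cA(M)$ covers $I$, so $\weight(I)\leq\sum_{A\in\cA(M)}\weight(I_A)\leq\weight(I')$.
\end{proof}

\section{Auxiliary tools}

From now on we fix integers $s,d,t\geq1$, and $G$ is a $(dS_{t,t,t},K_{s,s})$-free graph on $n$ vertices.
We use the constants
\[
 m=s\,(10dt^2)^{2s},\qquad a=15dtm,\qquad c=a+6s.
\]

\subsection{Separators of small independence number}

Let $\cI$ be the family of independent sets of $G$ of size at most $m$, including the empty set.
A random set $P\subseteq V(G)$, or its distribution, is \emph{spread} if there is a random member $I$ of $\cI$ such that
\[
 \Pr[v\in P]\leq\frac{t}{m}\Pr[v\in I]\qquad\text{for every }v\in V(G).
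\]
For example, a uniformly random one-element subset of an independent set of size $m$ is spread, and so is the empty set.

\begin{lemma}\label{lem:touch}
Two spread sets, sampled independently, touch with probability at most $1/(50d^2t^2)$.
\end{lemma}
\begin{proof}
Write $u\simeq v$ if $u=v$ or $uv\in E(G)$.
Let $I,I'\in\cI$.
Every edge between $I$ and $I'$ joins $I\setminus I'$ to $I'\setminus I$, and a $K_{s,s}$ subgraph between these two sets would be induced.
By Theorem~\ref{thm:kst}, the number of pairs $(u,v)\in I\times I'$ with $u\simeq v$ is thus at most
\[
 (s-1)^{1/s}m^{2-1/s}+sm\leq 2m^2(s/m)^{1/s}=\frac{m^2}{50d^2t^4}.
\]
Now let $P,P'$ be the two spread sets, and sample their witnesses $I,I'$ independently.
The probability that $P$ and $P'$ touch is at most
\[
 \sum_{u\simeq v}\Pr[u\in P]\Pr[v\in P']
 \leq\frac{t^2}{m^2}\sum_{u\simeq v}\Pr[u\in I,\ v\in I']
 \leq\frac{t^2}{m^2}\cdot\frac{m^2}{50d^2t^4},
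\]
because the second sum is the expected number of pairs $(u,v)\in I\times I'$ with $u\simeq v$.
\end{proof}

\begin{lemma}\label{lem:duality}
Given a family $\cP$ of nonempty subsets of $V(G)$ of size at most $t$, we can in polynomial time either
\begin{enumerate}[itemsep=0pt]
\item find a set $Y\subseteq\bigcup\cP$ with $\alpha(Y)<m$ that intersects every member of $\cP$, or
\item conclude that there is a spread distribution on $\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Solve the following linear program with variables $\lambda$ and $x_v\geq0$ for $v\in V(G)$:
\[
 \text{minimize }\lambda\quad\text{subject to}\quad
 \sum_{v\in P}x_v\geq1\ \text{ for }P\in\cP,\qquad
 \sum_{v\in I}x_v\leq\lambda\ \text{ for }I\in\cI.
\]
It is feasible and bounded, and has polynomial size.
Let $(x,\lambda)$ be an optimal solution.

If $\lambda<m/t$, return $Y=\{v\in\bigcup\cP\mid x_v\geq1/t\}$.
By the first constraints, $Y$ intersects every member of $\cP$.
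By the second ones, $Y$ has no independent subset of size $m$.

Suppose that $\lambda\geq m/t$.
By duality, there are nonnegative numbers $(y_P)_{P\in\cP}$ and $(z_I)_{I\in\cI}$ with
\[
 \sum_{P}y_P=\lambda,\qquad \sum_I z_I=1,\qquad
 \sum_{P\ni v}y_P\leq\sum_{I\ni v}z_I\ \text{ for every }v\in V(G).
\]
Then $y/\lambda$ is a spread distribution on $\cP$, with witness $z$.
\end{proof}

Up to the constants, the existence of the separator in the next lemma is a special case of~\cite[Theorem~3.1]{HS}.

\begin{lemma}\label{lem:separation}
Given an independent set $Q$ of size $m$, we can find in polynomial time distinct $u,v\in Q$ and a $u$--$v$-separator $Y$ with $\alpha(Y)<m$.
\end{lemma}
\begin{proof}
For every ordered pair of distinct $u,v\in Q$, let $\cP_{uv}$ consist of the sets $\{p_1,\ldots,p_k\}\subseteq V(G)\setminus\{u,v\}$ such that
\begin{itemize}[itemsep=0pt]
\item $1\leq k<t$ and $u,p_1,\ldots,p_k,v$ is an induced path, or
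\item $k=t$ and $u,p_1,\ldots,p_k$ is an induced path.
\end{itemize}
The interior of every induced path from $u$ to $v$ contains a member of $\cP_{uv}$.
Hence a subset of $\bigcup\cP_{uv}$ that intersects all members of $\cP_{uv}$ is a $u$--$v$-separator.
We apply Lemma~\ref{lem:duality} to every $\cP_{uv}$, and we are done if some call returns a set $Y$.
So suppose that every $\cP_{uv}$ carries a spread distribution $\cD_{uv}$.
For $u\in Q$, let $\cD_{uu}$ always return the empty set.
We will find an induced $dS_{t,t,t}$ in $G$, which is a contradiction.

Let $T$ be a copy of $dS_{t,t,t}$ with edges directed away from the centers.
For each $i\in V(T)$, sample $q_i\in Q$ uniformly and independently, and put $P_i=\{q_i\}$.
Then, for each $ij\in E(T)$, sample $P_{ij}$ independently from $\cD_{q_iq_j}$.
Call two distinct elements $o,o'\in V(T)\cup E(T)$ \emph{unrelated} unless they are an edge and one of its ends.
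For unrelated $o,o'$, condition on the values $q_i$ for all ends $i$ of those of $o,o'$ that are edges.
Then $P_o$ and $P_{o'}$ are independently sampled spread sets, so by Lemma~\ref{lem:touch} they touch with probability at most $1/(50d^2t^2)$.
As $|V(T)|+|E(T)|\leq7dt$, there are fewer than $25d^2t^2$ unrelated pairs.
Thus we can fix an outcome in which $P_o$ and $P_{o'}$ are anticomplete for all unrelated $o,o'$.
In particular, the vertices $q_i$ are distinct, and so $P_{ij}\in\cP_{q_iq_j}$ for every edge $ij$.

For a leg $i_0,i_1,\ldots,i_t$ of $T$ with center $i_0$, consider the sequence
\[
 P_{i_0},\ P_{i_0i_1},\ P_{i_1},\ P_{i_1i_2},\ \ldots,\ P_{i_{t-1}i_t},\ P_{i_t},
\]
and cut it right after the first set $P_{ij}$ of size $t$, if there is one.
Nonconsecutive terms are anticomplete.
So, by the definition of $\cP_{uv}$, the remaining terms induce a path that starts at $q_{i_0}$ and has at least $t$ edges.
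Shorten it to $t$ edges.
Paths obtained from different components of $T$ are anticomplete, and the three paths obtained from one component are anticomplete apart from their common first vertex.
Together they induce $dS_{t,t,t}$.
\end{proof}

\subsection{Replacing neighborhoods by separators}

The next lemma plays the role of~\cite[Lemma~3.6]{CR}.
We first show that, outside a set of bounded independence number, every vertex can be cheaply cut off from half of $U$.
Then we apply Theorem~\ref{thm:BMNP}, extended to several claws as in~\cite{MMNOPRS}.

\begin{lemma}\label{lem:balanced}
Given $U\subseteq V(G)$, we can find in polynomial time a set $Z$ with $\alpha(Z)<a$ and an extended strip decomposition of $G-Z$ in which each particle contains at most $|U|/2$ vertices of $U$.
\end{lemma}
\begin{proof}
Call a set \emph{light} if it contains at most $|U|/2$ vertices of $U$.
Start with $X=V(G)$.
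As long as $X$ contains an independent set of size $m$, apply Lemma~\ref{lem:separation} to this set, obtaining $u,v\in X$ and a $u$--$v$-separator $Y$ in $G$.
The components of $G-Y$ containing $u$ and $v$ are disjoint, so one of them is light, say that of $v$.
Put $Y_v=Y$ and remove $v$ from $X$.
When this process stops, we have $\alpha(X)<m$.
Moreover, every $v\notin X$ lies in a light component of $G-Y_v$, where $\alpha(Y_v)<m$.

Greedily choose a maximal family of pairwise anticomplete induced copies of $S_{t,t,t}$ in $G-X$, and let $S_0$ be the set of their vertices.
There are fewer than $d$ copies, and $G-(X\cup N[S_0])$ is $S_{t,t,t}$-free.
Apply Theorem~\ref{thm:BMNP} to this graph and the part of $U$ in it, and let $S$ be the union of $S_0$ and the returned set.
We obtain an extended strip decomposition of $G-(X\cup N[S])$ with light particles, where $S\cap X=\emptyset$ and $|S|\leq(d-1)(3t+1)+3t+11<15dt$.
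Define
\[
 Z=X\cup\bigcup_{v\in S}Y_v,\qquad\text{so that}\qquad\alpha(Z)<(|S|+1)\,m\leq a.
\]

If a component of $G-Z$ meets $N[v]$ for some $v\in S$, then it is contained in the component of $G-Y_v$ containing $v$, so it is light.
All other components of $G-Z$ lie in $G-(X\cup N[S])$.
Restrict the decomposition to the union of the latter components, and make each of the former ones the atom of a new isolated vertex of the host.
\end{proof}

\subsection{Deleting small interfaces}

An interface is \emph{small} if its independence number is less than $s$.
The following is a version of~\cite[Lemma~3.7]{CR} with a weaker constant, which allows a shorter proof.

\begin{lemma}\label{lem:interfaces}
Let $(H,\eta)$ be an extended strip decomposition of a $K_{s,s}$-free graph $G'$, and let $K$ be the union of its small interfaces. Then
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item\label{it:near} $\alpha(K\cap N_{G'}[A])\leq6s$ for every particle $A$, and
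\item\label{it:inside} every component of $G'-K$ is a subset of some particle.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:near}
If $A$ is the atom of an isolated vertex of $H$, then $K\cap N_{G'}[A]=\emptyset$.
Otherwise $A\subseteq A_{xy}^{xy}$ for some edge $xy$, so every vertex of $K\cap N_{G'}[A]$ lies in $\eta(xy)$ or in an interface at $x$ or at $y$.
An independent subset of $K\cap N_{G'}[A]$ therefore meets at most three edge atoms.
It has at most $2s$ vertices in each of them, as $K\cap\eta(e)$ is a union of at most two small interfaces for every edge $e$.

\ref{it:inside}
Let $D$ be a component of $G'-K$.
Suppose that $D$ meets two edge atoms, and take a shortest path in $D$ whose ends lie in different edge atoms.
Its interior avoids all edge atoms, so it is empty or lies in a single vertex or triangle atom.
In each of these cases, the ends of the path lie in two different interfaces at a common vertex of $H$.
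These interfaces are complete to each other, so one of them is small, as $G'$ is $K_{s,s}$-free.
This contradicts $D\cap K=\emptyset$.

If $D$ meets no edge atom, then it lies in a single vertex or triangle atom.
If $D$ meets exactly one edge atom $\eta(xy)$, then every other atom meeting $D$ touches $\eta(xy)$, and hence $D\subseteq A_{xy}^{xy}$.
\end{proof}

\section{Recursing on disjoint sets}

Fix weights $\weight:V(G)\to\mathbb{R}_{\geq0}$.
Throughout this section, all neighborhoods without a subscript are taken in the whole graph $G$.

\subsection{Instances and their children}

An \emph{instance} is a nonempty set $C\subseteq V(G)$ with $\alpha(N(C))\leq4c$.
A \emph{table} for $C$ has one \emph{entry} $\Tab[C,J]$ for each independent set $J\subseteq N(C)$, and this entry is a maximum-weight independent subset of $C\setminus N(J)$.
We stress that entries are sets, not just their weights.
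A table has polynomially many entries.

\begin{lemma}\label{lem:children}
Given an instance $C$, we can compute in polynomial time
\begin{itemize}[itemsep=0pt]
\item a set $Z$ with $\alpha(Z)\leq a$ and $Z\cap C\neq\emptyset$, and an extended strip decomposition of $G-Z$,
\item a set $K$ with $\alpha(K\cap A)\leq6s$ for every particle $A$ of this decomposition, and
\item a partition of $C\setminus(Z\cup K)$ into pairwise anticomplete instances, called the \emph{children} of $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U$ be a largest independent subset of $N(C)$, so $|U|\leq4c$.
Apply Lemma~\ref{lem:balanced} to $U$, add one vertex of $C$ to the resulting set $Z$, and restrict the decomposition accordingly.
Let $K$ be the union of the small interfaces of the restricted decomposition.
The bound on $\alpha(K\cap A)$ is given by Lemma~\ref{lem:interfaces}\ref{it:near}.
The children are the nonempty sets $C\cap D$, where $D$ is a component of $G-(Z\cup K)$.
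It remains to show that they are instances.

By Lemma~\ref{lem:interfaces}\ref{it:inside}, such a component $D$ lies in a particle $A$.
Hence $|U\cap D|\leq|U|/2\leq2c$.
Also, $N(D)\subseteq Z\cup(K\cap N_{G-Z}[A])$, and so $\alpha(N(D))\leq a+6s=c$.
If $U'\subseteq N(C)\cap D$ is independent, then $(U\setminus N[D])\cup U'$ is an independent subset of $N(C)$.
By the choice of $U$, this gives $|U'|\leq|U\cap N[D]|\leq2c+c$.
Finally, $N(C\cap D)\subseteq N(D)\cup(N(C)\cap D)$, so $\alpha(N(C\cap D))\leq c+3c=4c$.
\end{proof}

\subsection{Combining the tables}

\begin{lemma}\label{lem:join}
Given an instance $C$, the output of Lemma~\ref{lem:children}, and a table for each child, we can compute a table for $C$ in polynomial time.
\end{lemma}
\begin{proof}
Fix an independent set $J\subseteq N(C)$.
For every independent set $I_Z\subseteq(C\cap Z)\setminus N(J)$, put $W=C\setminus(Z\cup N(J\cup I_Z))$ and do the following.
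\begin{enumerate}
\item Consider a particle $A$ and an independent set $I_K\subseteq K\cap A\cap W$.
For each child $R$, let $L_R$ be a heaviest set of the form
\[
 (L\cap A\cap W)\setminus N(I_K),\qquad\text{where $L$ is an entry of the table for $R$.}
\]
Call $I_K\cup\bigcup_R L_R$ a \emph{candidate} for $A$.
It is an independent subset of $A\cap W$, since the children are pairwise anticomplete.
\item For each particle $A$, let $I_A$ be a heaviest candidate for $A$, over all choices of $I_K$.
Apply Lemma~\ref{lem:matching} to the decomposition of $G-Z$ and the sets $I_A$.
This gives an independent set $I'\subseteq W$.
Record $I_Z\cup I'$, which is an independent subset of $C\setminus N(J)$.
\end{enumerate}
We let $\Tab[C,J]$ be a heaviest recorded set.
There are polynomially many choices of $J$, $I_Z$, $A$, $I_K$, $R$, and $L$, so the running time is polynomial.

To prove correctness, let $I$ be a maximum-weight independent subset of $C\setminus N(J)$.
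For a child $R$, the set $J_R=(I\cup J)\cap N(R)$ is independent, and $I\cap R\subseteq R\setminus N(J_R)$.
Replacing $I\cap R$ with $\Tab[R,J_R]$ therefore keeps $I\cup J$ independent and does not decrease $\weight(I)$.
We do this for one child after another.
As the children are disjoint, we may thus assume that $I\cap R$ is an entry of the table for $R$, for every child $R$.

Consider the iteration with $I_Z=I\cap Z$, in which $I\setminus Z\subseteq W$.
For a particle $A$, take $I_K=I\cap K\cap A$.
For each child $R$, the entry $L=I\cap R$ yields the set $I\cap R\cap A$, so $\weight(L_R)\geq\weight(I\cap R\cap A)$.
The children partition $C\setminus(Z\cup K)$, and $A\cap Z=\emptyset$, so summing gives $\weight(I_A)\geq\weight(I\cap A)$.
By Lemma~\ref{lem:matching} we have $\weight(I')\geq\weight(I\setminus Z)$.
Hence the set recorded in this iteration has weight at least $\weight(I)$.
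\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=t=\max\{1,|V(F)|\}$.
Then $dS_{t,t,t}$ contains $F$ as an induced subgraph, so $G$ is $(dS_{t,t,t},K_{s,s})$-free.
We may assume that $n\geq1$, and then $V(G)$ is an instance.

To compute a table for an instance $C$, apply Lemma~\ref{lem:children}, recursively compute a table for each child, and apply Lemma~\ref{lem:join}.
The children are disjoint subsets of $C\setminus Z$, and $Z\cap C\neq\emptyset$, so their sizes sum to at most $|C|-1$.
By induction, the recursion started at $C$ consists of at most $|C|$ calls, each taking polynomial time.
We run it on $V(G)$ and return $\Tab[V(G),\emptyset]$.
\end{proof}

\section{Conclusion}

All constants in the proof are explicit, and the algorithm runs in time $n^{\Oh(dtm)}$, where $m=s(10dt^2)^{2s}$.
For fixed $s$, the exponent is thus polynomial in $|V(F)|$.
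Its exponential dependence on $s$ comes only from the use of Theorem~\ref{thm:kst} in Lemma~\ref{lem:touch}, which suggests the following question.

\begin{problem}
Is there a polynomial $p$ such that, for all $s\geq1$ and $F\in\cF$, \MWIS in $(F,K_{s,s})$-free graphs can be solved in time $n^{p(s,|V(F)|)}$?
\end{problem}

Excluding a biclique is used in exactly two places, namely Lemmas~\ref{lem:touch} and~\ref{lem:interfaces}\ref{it:inside}.
In particular, our argument does not address the problem, discussed in~\cite{CR}, in which a clique is excluded instead.

\begin{thebibliography}{99}
\small

\bibitem{ACDPR}
T.~Abrishami, M.~Chudnovsky, C.~Dibek, M.~Pilipczuk, and P.~Rz\k{a}\.{z}ewski.
Max Weight Independent Set in sparse graphs with no long claws.
\emph{ACM Trans. Algorithms}, 2026. arXiv:2309.16995.

\bibitem{ACDR}
T.~Abrishami, M.~Chudnovsky, C.~Dibek, and P.~Rz\k{a}\.{z}ewski.
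Polynomial-time algorithm for Maximum Independent Set in bounded-degree graphs with no long induced claws.
In \emph{SODA 2022}. arXiv:2107.05434.

\bibitem{Alekseev}
V.~E. Alekseev.
The effect of local constraints on the complexity of determination of the graph independence number.
In \emph{Combinatorial-Algebraic Methods in Applied Mathematics}, pages 3--13, 1982.

\bibitem{BMNP}
R.~Bourneuf, J.~Masa\v{r}\'ikov\'a, W.~Nadara, and M.~Pilipczuk.
Graphs with no long claws: An improved bound for the analog of the Gy\'arf\'as' path argument.
In \emph{MFCS 2025}. arXiv:2501.13907.

\bibitem{CESL}
M.~Chudnovsky, A.~E~S, and D.~Lokshtanov.
(Treewidth, clique)-boundedness and poly-logarithmic tree-independence.
arXiv:2510.15074, 2025.

\bibitem{CPPT}
M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk, and S.~Thomass\'e.
Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set problem in $H$-free graphs.
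\emph{SIAM J. Comput.}, 53(1), 2024. arXiv:1907.04585.

\bibitem{CR}
M.~Chudnovsky and P.~Rz\k{a}\.{z}ewski.
Max Weight Independent Set in graphs with no long claws nor large induced bicliques.
arXiv:2611.00411, 2026.

\bibitem{CS}
M.~Chudnovsky and P.~Seymour.
The three-in-a-tree problem.
\emph{Combinatorica}, 30(4):387--417, 2010.

\bibitem{DFGKM}
C.~Dallard, F.~V. Fomin, P.~A. Golovach, T.~Korhonen, and M.~Milani\v{c}.
Computing tree decompositions with small independence number.
In \emph{ICALP 2024}. arXiv:2207.09993.

\bibitem{Edmonds}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
\emph{J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem{GLMPPR}
P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'ik, M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.{z}ewski.
Maximum Weight Independent Set in graphs with no long claws in quasi-polynomial time.
In \emph{STOC 2024}. arXiv:2305.15738.

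\bibitem{GKPP}
A.~Grzesik, T.~Klimo\v{s}ov\'a, M.~Pilipczuk, and M.~Pilipczuk.
Polynomial-time algorithm for Maximum Weight Independent Set on $P_6$-free graphs.
\emph{ACM Trans. Algorithms}, 18(1):4:1--4:57, 2022.

\bibitem{HS}
S.~Hajebi and S.~Spirkl.
Tree-alpha and excluding finitely many graphs.
arXiv:2605.01223, 2026.

\bibitem{KLSSX}
V.~Korchemna, D.~Lokshtanov, S.~Saurabh, V.~Surianarayanan, and J.~Xue.
Efficient approximation of fractional hypertree width.
arXiv:2409.20172, 2024.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{LM}
V.~V. Lozin and M.~Milani\v{c}.
A polynomial algorithm to find an independent set of maximum weight in a fork-free graph.
\emph{J. Discrete Algorithms}, 6(4):595--604, 2008.

\bibitem{MMNOPRS}
K.~Majewski, T.~Masa\v{r}\'ik, J.~Novotn\'a, K.~Okrasa, M.~Pilipczuk, P.~Rz\k{a}\.{z}ewski, and M.~Soko{\l}owski.
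Max Weight Independent Set in graphs with no long claws: An analog of the Gy\'arf\'as' path argument.
In \emph{ICALP 2022}. arXiv:2203.04836.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B}, 63(1):65--110, 1995.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}
\end{document}
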